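\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Growth of Weyl Orbit Sums at the Boundary of the Tits Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whitehead showed that the generating function $Z(\s)$ of an Apollonian packing converges exactly on the interior of a Tits cone. We determine the size of $Z(\s)$, up to constant factors, on every bounded part of this cone. We do so for every indecomposable indefinite Kac-Moody root system, symmetrizable or not, and for every infinite Weyl orbit with a lowest vector. The answer is a product of growth functions of nested subdiagrams. We also prove an asymptotic formula for the number of orbit points of bounded height, and one for $Z(\s)$ at every face of the cone. For integral orbits, the boundary of the domain of convergence is a natural boundary.
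\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This article measures how fast the generating function of an Apollonian packing, and more generally of a Weyl group orbit, grows at the edge of its domain of convergence. We begin with the motivating example. The quadruples $(c_1,c_2,c_3,c_4)$ of curvatures of mutually tangent circles in a bounded Apollonian packing form one orbit of a Weyl group. Its Cartan matrix has rank 4, and all entries off the diagonal are $-2$. Whitehead attached to this orbit the series $Z(\s)=\sum e^{-c_1s_1-\cdots-c_4s_4}$. He proved that it converges absolutely exactly when $\Re(\s)$ lies in the interior of the Tits cone \cite[Theorem 4.3]{W}. On the chamber where all $s_i\geq0$, this says that $Z(\s)$ is finite if and only if at most one coordinate vanishes. We will show that, with the coordinates numbered so that $1\geq s_1\geq s_2\geq s_3\geq s_4\geq 0$,
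\begin{equation}\label{apollonian}
Z(\s)\asymp \frac{1}{s_1^{\delta-1}\sqrt{s_2s_3}}.
\end{equation}
Here $\delta=1.30568\ldots$ is the dimension of the Apollonian gasket. As usual, $f\ll g$ means $f\leq Cg$ for a constant $C$, and $f\asymp g$ means $f\ll g\ll f$.

Formula \eqref{apollonian} is a case of a statement about arbitrary root systems. Let $S=\{1,\ldots,n\}$, and let $M=(a_{ij})$ be a real Cartan matrix in the sense of Vinberg \cite{V}. Thus $a_{ii}=2$, and for $i\neq j$ the entries $a_{ij},a_{ji}$ are both zero or both negative, with product either at least $4$ or equal to $4\cos^2(\pi/m)$ for an integer $m\geq2$. Every Kac-Moody root system has such a matrix. Choose linearly independent simple roots $\alpha_i$ in a finite-dimensional real vector space $V$, and linearly independent simple coroots $\alpha_i^\vee\in V^*$, with $\ip{\alpha_j}{\alpha_i^\vee}=a_{ij}$. The Weyl group $W$ is generated by the reflections $\sigma_iz=z-\ip{z}{\alpha_i^\vee}\alpha_i$. A vector $\s\in V^*$ is dominant if all $s_i=\ip{\alpha_i}{\s}$ are nonnegative. The Tits cone $X$ is the union of the orbits of the dominant vectors, and $X^\circ$ is its interior. A vector $z\in V$ is antidominant if all $\ip{z}{\alpha_i^\vee}\leq0$.

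We regard $S$ as a graph, with $i\neq j$ adjacent when $a_{ij}\neq0$. \emph{Throughout, $S$ is connected and of indefinite type, and $\cc\in V$ is antidominant and not fixed by $W$.} We study
\begin{equation}
Z(\s)=\sum_{z\in W\cc}e^{-\ip{z}{\s}}.
\end{equation}
The stabilizer of $\cc$ may be infinite, as it is for the Apollonian strip packing. For a bounded packing, the series in \cite{W} is ours multiplied by the order of the stabilizer. Antidominance is no real restriction: if an orbit sum converges at a point with all $s_i>0$, then its largest term comes from an antidominant vector.

A connected set $I\subseteq S$, with Cartan matrix $M_I$ and Weyl group $W_I$, has finite, affine or indefinite type. Call an indefinite set \emph{exceptional} if $W_I$ is a Euclidean Coxeter group, and \emph{large} otherwise. When $M$ is integral, the exceptional sets are just the indefinite sets with two elements. For large $I$, let $\delta_I$ be the abscissa of convergence of $\sum_{w\in W_I}\|w\|^{-u}$, where $\|w\|$ is the operator norm for a Euclidean norm on $V$. For $T\geq1$ put
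\begin{equation}
G_I(T)=\begin{cases}1&\text{if $I$ has finite type,}\\ T^{(|I|-1)/2}&\text{if $I$ is affine,}\\ (1+\log T)^{|I|-1}&\text{if $I$ is exceptional,}\\ T^{\delta_I}&\text{if $I$ is large.}\end{cases}
\end{equation}
Given a dominant $\s\in X^\circ$, number the vertices so that $s_1\geq\cdots\geq s_n$. Let $I_k$ be the component of $\{k,\ldots,n\}$ containing $k$. For $k>1$, let $\hat k$ be the largest vertex outside $I_k$ and adjacent to it, so that $\hat k<k$. Put $\hat1=0$ and $s_0=1+s_1$. Our main result, Theorem \ref{growth}, is that on bounded sets
\begin{equation}\label{main}
Z(\s)\asymp\prod_{k=1}^nG_{I_k}(s_{\hat k}/s_k).
\end{equation}
A factor of finite type is read as $1$ even when $s_k=0$. By $W$-invariance, this gives the size of $Z$ along every real approach to every point of $\partial X$. In the Apollonian case, $W_{I_1}$ and $W_{I_2}$ are hyperbolic reflection groups whose limit sets are the gasket and a circle. Their exponents are the dimensions $\delta$ and $1$ of these sets \cite{Su}. Since $I_3$ is affine, the product is comparable to $s_1^{-\delta}(s_1/s_2)(s_2/s_3)^{1/2}$, which is \eqref{apollonian}.

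Section \ref{cone} settles convergence, and excludes the conditional convergence on the boundary which was left open in \cite{W}. Section \ref{factor} proves a submultiplicative inequality for counting functions on $W$. In Section \ref{exponent}, Theorem \ref{count} shows that for large $S$ the number of orbit points of height at most $T$ is asymptotic to a constant times $T^{\delta_S}$. This addresses the questions in \cite[Section 1]{W} about analogues of $\delta$ and of the Apollonian $L$-function for other root systems. Section \ref{size} proves \eqref{main}, together with an asymptotic formula at each face of $X$ (Theorem \ref{faces}). Section \ref{natural} shows that the series of an integral orbit has no continuation beyond its domain of convergence.

For regular integral weights of Kac-Moody algebras, the domain of absolute convergence goes back to Looijenga \cite{Lo} and Kac \cite[Section 10.6]{K}. Ahmed et al.\ \cite{A} extended Whitehead's theorem to polyhedral packings. These results locate the domain, and our concern is the size of the sum on it. When $W$ acts on real hyperbolic space, orbit counts such as Theorem \ref{count} are well understood \cite{LP,KO,OS}; see \cite{KL,E} for recent work on counting in packings. Beyond hyperbolic space there are counting theorems of Sambarino for Anosov groups \cite{Sa}, and of Blayac and Zhu for Hilbert geometries with finite Sullivan measure \cite{BZ}. Finiteness holds for convex cocompact actions of rank one, and for geometrically finite actions on strictly convex domains with $C^1$ boundary. General Weyl groups lie outside these classes. For example, either an affine subdiagram or a pair of commuting infinite standard subgroups rules out convex cocompactness \cite{DGKLM}.

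Several of our methods are borrowed. Comparing critical exponents by way of divergence follows Dal'bo, Otal and Peign\'e \cite{DOP} and Yang \cite{Y}. Trees dual to families of walls appear in \cite{DJ}, and counting with a transfer operator follows Lalley \cite{La}. The main new ingredient is Proposition \ref{submult}, which holds however the infinite subdiagrams of $S$ overlap or commute.

\section{The Tits Cone $X$}\label{cone}

Write $z\geq0$ if $z$ is a nonnegative combination of simple roots, and similarly for coroots. Let $\partial I$ be the set of vertices outside $I$ and adjacent to it. The terms $I$-dominant and $I$-antidominant refer to the inequalities indexed by $I$. A product in $W$ is \emph{reduced} if the word lengths $\ell$ add. If $w=uv$ is reduced, then $u$ is a \emph{prefix} and $v$ a \emph{suffix} of $w$. We use the following facts from \cite{V}; see also \cite[Chapters 3 and 4]{K}.
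\begin{itemize}
\item $W$ is a Coxeter group, and is discrete in $\mathrm{GL}(V)$. The vectors $w\alpha_i$ and $w\alpha_i^\vee$ are both $\geq0$ if $\ell(w\sigma_i)>\ell(w)$, and both $\leq0$ otherwise.
\item $X$ is convex, and each orbit in $X$ has exactly one dominant point. The stabilizer of that point is generated by simple reflections. The interior $X^\circ$ consists of the points of $X$ with finite stabilizer. The same holds for the union $Y\subseteq V$ of the orbits of the antidominant vectors.
\item A connected set $I$ has finite, affine or indefinite type according as some column $x>0$ satisfies $M_Ix>0$, $M_Ix=0$ or $M_Ix<0$. Transposition preserves the type. Finite type is equivalent to finiteness of $W_I$, and it holds as soon as $0\neq M_Ix\geq0$ for some $x>0$. An affine $M_I$ has a one-dimensional kernel and is diagonally conjugate to an affine Kac-Moody matrix.
\end{itemize}
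Each statement below has a dual, obtained by exchanging roots with coroots, $z$ with $-\s$, and $w$ with $w^{-1}$. Note that $w^{-1}$ has the same norm on $V^*$ as $w$ has on $V$. Results about $S$ also apply to any connected indefinite subset, by forgetting the other roots.

Fix a positive combination $\rho$ of the simple roots with all $\ip{\rho}{\alpha_i^\vee}<0$, and a negative combination $\rho^*$ of the simple coroots with all $\ip{\alpha_i}{\rho^*}>0$. Put $h(w,\s)=\ip{w\rho-\rho}{\s}$. For a reduced word $w=\sigma_{i_1}\cdots\sigma_{i_l}$ we have
\begin{equation}\label{telescope}
wz-z=-\sum_{k=1}^l\ip{z}{\alpha_{i_k}^\vee}\,\sigma_{i_1}\cdots\sigma_{i_{k-1}}\alpha_{i_k},
\end{equation}
and the roots in this sum are positive. Hence $wz-z\geq0$ for antidominant $z$. For dominant $\s$ it also follows that $h(u,\s)\leq h(w,\s)$ when $u$ is a prefix of $w$, and that
\begin{equation}\label{norm}
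|\ip{wz-z}{\s}|\ll\|z\|\,h(w,\s)\quad(z\in V),\qquad \|w\|\asymp\|w\rho\|\asymp1+h(w,\rho^*).
\end{equation}
Since every $w\rho\geq0$ and every $w\rho^*\leq0$, we have
\begin{equation}\label{positive}
\ip{w\rho}{\s}\geq0\quad(\s\in\bar X),\qquad \ip{z}{w\rho^*}\geq0\quad(z\in\bar Y).
\end{equation}
For $\F\subseteq W$, let $N_\F(T)=\#\{w\in\F:\|w\|\leq T\}$. As $W$ is discrete and its elements have determinant $\pm1$, a volume comparison shows that $N_W$ grows at most polynomially.

\begin{lemma}\label{coordinates}
Let $z$ be antidominant, let $v$ be the shortest element of $W_Iv$, and write $vz-z=\sum x_i\alpha_i$. Then $\max_{i\in I}x_i\leq C\max_{j\in\partial I}x_j$, where $C$ depends only on $M$ and an empty maximum is $0$.
\end{lemma}

\begin{proof}
Apply the letters of a reduced word for $v$ to $z$, from right to left. The coordinates never decrease. When $\sigma_j$ is applied, the old and new $j$th coordinates add up to $-\ip{z}{\alpha_j^\vee}+\sum_{i\neq j}|a_{ji}|x_i'$, where $x_i'$ are the current coordinates. So the new one is at least $\frac12|a_{ji}|x_i'$ for each $i\neq j$.

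Suppose $i\in I$ and $x_i>0$. No reduced word for $v$ begins with $\sigma_i$. Hence some $\sigma_j$ with $j$ adjacent to $i$ stands to the left of the leftmost $\sigma_i$, and this gives $x_j\geq\frac12|a_{ji}|x_i$. If $j\in I$, repeat the argument with $j$. The leftmost occurrence moves to the left each time, so we reach $\partial I$ in at most $n$ steps.
\end{proof}

\begin{lemma}\label{orbit}
Let $z=w\cc$, with $w$ as short as possible. Then $\ip{z-\cc}{\s}\asymp h(w,\s)$ uniformly for dominant $\s$, and $\|w\|\asymp\|z\|\asymp\sum_i|\ip{z}{\alpha_i^\vee}|$.
\end{lemma}

\begin{proof}
Write $\s-w^{-1}\s=\sum y_i\alpha_i^\vee$, with $y_i\geq0$. The first two quantities are $\sum y_i|\ip{\cc}{\alpha_i^\vee}|$ and $\sum y_i|\ip{\rho}{\alpha_i^\vee}|$. They are comparable by the dual of Lemma \ref{coordinates}, with $I=\{i:\ip{\cc}{\alpha_i^\vee}=0\}$. Take $\s=\rho^*$ and note that $\ip{\cc}{\rho^*}>0$. We obtain $\|w\|\asymp\ip{z}{\rho^*}\ll\sum|\ip{z}{\alpha_i^\vee}|\ll\|z\|\ll\|w\|$.
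\end{proof}

\begin{proposition}\label{domain}
\leavevmode
\begin{enumerate}
\item[(a)] If $\s$ ranges over a bounded subset of $X$, then the dominant point $\s^+$ of its orbit is bounded, and $\ip{z}{\s}$ is bounded below uniformly for $z\in W\cc$.
\item[(b)] Locally uniformly for $\s\in X^\circ$, there are $\epsilon,C>0$ with $\ip{z}{\s}\geq\epsilon\|z\|-C$ on $W\cc$. Thus $Z$ converges absolutely to a holomorphic function on $X^\circ+iV^*$.
\item[(c)] If $\Re(\s)\notin X^\circ$, the terms of $Z(\s)$ do not tend to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\s=\s^+-\sum y_i\alpha_i^\vee$ with $y_i\geq0$. Then $\ip{\rho}{\s}\geq\sum y_i|\ip{\rho}{\alpha_i^\vee}|$, so $\s^+$ is bounded. Also $\ip{z}{\s}\geq\ip{\cc}{\s^+}$. This proves (a). Applying (a) to a ball about $\s$ gives the inequality in (b), and convergence follows from Lemma \ref{orbit} and the polynomial bound for $N_W$.

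The differences of points of $W\cc$ span an invariant subspace. It contains one simple root, and hence all of them. So a generic convex combination $\cc'$ of suitable points of $W\cc$ is fixed by no reflection. It lies in $Y$, and after translating it we may assume that all $\ip{\cc'}{\alpha_i^\vee}<0$. Suppose $\s$ is real and $\ip{z}{\s}\to+\infty$ on $W\cc$. Then $\ip{w\cc'}{\s}\to+\infty$ on $W$. Therefore $\s$ has finite stabilizer, and a $w$ which minimizes this function makes $w^{-1}\s$ dominant. Thus $\s\in X^\circ$, proving (c).
\end{proof}

The simple roots of the reflection group of a polyhedral or crystallographic packing are usually linearly dependent. By \eqref{telescope}, however, $e^{\ip{\cc}{\s}}Z(\s)$ depends only on $M$ and on the numbers $s_i$ and $\ip{\cc}{\alpha_i^\vee}$. So the estimates of Section \ref{size} apply to those packings as well, in every dimension.

\section{Factorization in the Weyl Group $W$}\label{factor}

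We would like to cut each element of norm $T_1T_2$ into factors of norms about $T_1$ and $T_2$. This is impossible in an affine subgroup, where the norm is quadratic in the length. We show that affine subgroups are the only obstacle, and then deal with them by an injection.

For affine $I$, let $d_I$ and $d_I^\vee$ be positive combinations of the roots and of the coroots indexed by $I$, such that $\ip{d_I}{\alpha_i^\vee}=\ip{\alpha_i}{d_I^\vee}=0$ for $i\in I$. These pairings are negative for $i\in\partial I$ and zero for all other $i$. Let $z$ be $I$-antidominant and $\s$ be $I$-dominant, with levels $k=-\ip{z}{d_I^\vee}$ and $k'=\ip{d_I}{\s}$. If $a\in W_I$ has translation part $\tau$, then $1+\ell(a)\asymp1+|\tau|$, and the translation formula \cite[(6.5.2)]{K} gives
\begin{equation}\label{affine}
\ip{az-z}{\s}=kk'\bigl(Q(\tau)+O(1+|\tau|)\bigr).
\end{equation}
Here $Q$ is a fixed positive definite quadratic form, and the error is uniform in $z$ and $\s$. Call a set $J\subseteq S$, possibly empty, \emph{purely affine} if all its components are affine.

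\begin{lemma}\label{sequence}
Consider a sequence of pairs $(z,v)$, with $z$ antidominant and $v\in W$. Suppose that the numbers $\ip{z}{\alpha_i^\vee}$ are bounded and the numbers $p_i=\ip{vz}{\alpha_i^\vee}$ are bounded above. Then along a subsequence
\[ vz-z=\sum_IL_Id_I+x', \]
where $I$ runs over the components of a fixed purely affine set, $L_I\to\infty$, and $x'\geq0$ is bounded.
\end{lemma}

\begin{proof}
Write $x=vz-z=\sum x_i\alpha_i$. We pass to subsequences freely. Assume that each $x_i$ is bounded or tends to infinity. Let $J_0$ be a component of the set of unbounded indices, put $L=\max_{J_0}x_i$, and assume $x_i/L\to\bar x_i$ for $i\in J_0$. Let $I$ be a component of $\{i\in J_0:\bar x_i>0\}$. Then $x_j=o(L)$ on $\partial I$, so $p_i/L\to(M_I\bar x_I)_i$ for $i\in I$.

We claim that $\mu=\max_I|p_i|$, which is $O(L)$, is bounded. If not, we may assume that $\mu\to\infty$ and that $p_i/\mu$ converges for each $i\in I$. The limits are nonpositive, and they vanish on a proper subset $I_0$ of $I$. The group $W_{I_0}$ is finite. This is clear if $I$ is affine. Otherwise $M_I\bar x_I\neq0$, so $\mu\asymp L$ and $M_I\bar x_I$ vanishes on $I_0$. Each component $I'$ of $I_0$ has a neighbor in $I$, so $0\neq M_{I'}\bar x_{I'}\geq0$, and $I'$ has finite type.

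Choose $a\in W_{I_0}$ such that $avz$ is $I_0$-antidominant. Then $avz-vz=o(\mu)$, so $avz$ is eventually $I$-antidominant. It therefore equals $v'z$, where $v'$ is the shortest element of $W_Iv$. The coordinates of $v'z-z$ are then $\asymp L$ on $I$ and $o(L)$ on $\partial I$. This contradicts Lemma \ref{coordinates} and proves the claim.

It follows that $M_I\bar x_I=0$, so $I$ is affine. Moreover $\ip{x}{d_I^\vee}=\sum_{j\in\partial I}x_j\ip{\alpha_j}{d_I^\vee}$ is bounded, so the $x_j$ are bounded on $\partial I$, and $I=J_0$. Finally $M_Ix_I$ is bounded, so $x_I$ stays within a bounded distance of $\R d_I$. Take $L_I$ maximal subject to $x_I-L_Id_I\geq0$, and repeat for each $J_0$.
\end{proof}

\begin{lemma}\label{cut}
There is a constant $C$ with the following property. Let $t\geq1$, let $0\leq s_i\leq1/t$ for all $i$, and let $h(w,\s)\leq1$. Then there are a purely affine set $J$ and a reduced product $w=uav$, with $a\in W_J$, with $u$ shortest in $uW_J$ and $v$ shortest in $W_Jv$, such that
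\[ h(u,\s)\leq C/t,\qquad\|v\|\leq Ct. \]
\end{lemma}

\begin{proof}
Put $z=\rho/t$ and $\s'=t\s$. Then $\ip{wz}{\s'}=\ip{w\rho}{\s}\leq C_0$ for a constant $C_0$. To a reduced product $w=u_0v_0$ attach
\[ x=v_0z-z=\sum x_i\alpha_i,\qquad y=\s'-u_0^{-1}\s'=\sum y_i\alpha_i^\vee, \]
and put $p_i=\ip{v_0z}{\alpha_i^\vee}$ and $q_i=-\ip{u_0\alpha_i}{\s'}$. Choose the product for which $\sum(x_i+y_i)$ is least. Replacing $(u_0,v_0)$ by $(u_0\sigma_i,\sigma_iv_0)$ lowers this sum by $p_i+q_i$, and the new product is reduced if $p_i>0$ or $q_i>0$. Hence $p_i+q_i\leq0$ for every $i$. On the other hand, \eqref{positive} gives
\[ 0\leq\ip{u_0\sigma_iv_0z}{\s'}=\ip{wz}{\s'}+p_iq_i. \]
Together these inequalities imply $p_i,q_i\leq\sqrt{C_0}$. Also
\begin{equation}\label{xy}
-\ip{x}{y}\leq\ip{z+x}{\s'-y}=\ip{wz}{\s'}\leq C_0.
\end{equation}

We claim that, for some purely affine $J$, the numbers $x_j+y_j$ with $j\notin J$ are at most a constant independent of $(w,\s,t)$. Otherwise take a sequence of triples violating the claim with larger and larger constants. By Lemma \ref{sequence} and its dual, along a subsequence
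\[ x=\sum L_Id_I+x',\qquad y=\sum L'_{I'}d_{I'}^\vee+y'. \]
In the expansion of $-\ip{x}{y}$, every term is nonnegative except for the bounded term $-\ip{x'}{y'}$. So \eqref{xy} forces $\ip{d_I}{d_{I'}^\vee}=0$ for each pair $I,I'$. Thus $I'$ misses $\partial I$, and the two sets are equal, or are disjoint and not adjacent. The union of all the $I$ and $I'$ is then purely affine, and $x,y$ are bounded outside it. This contradiction proves the claim.

Let $u$ and $v$ be the shortest elements of $u_0W_J$ and $W_Jv_0$. Passing to them does not change $x_j$ or $y_j$ for $j\notin J$. By Lemma \ref{coordinates} and its dual, $vz-z$ and $\s'-u^{-1}\s'$ are bounded, which gives the two estimates.
\end{proof}

\begin{lemma}\label{digits}
Let $I$ be affine and let $B\geq1$ be an integer. There is an injection $a\mapsto(a',a'')$ of $W_I$ into $W_I\times W_I$ such that $a'$ is a prefix of $a$, $a''$ is a suffix of $a$, $\ell(a')\ll B$ and $\ell(a'')\ll1+\ell(a)/B$.
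\end{lemma}

\begin{proof}
View $W_I$ as a Euclidean reflection group, with a special vertex of the fundamental alcove as origin. Choose translations $\tau_1,\ldots,\tau_r\in W_I$ along the edges of the dominant sector. The parallelepiped they span is a finite union of alcoves, and its translates tile the sector. So each $a$ is uniquely $\bar a\,\tau_1^{m_1}\cdots\tau_r^{m_r}b$, where $\bar a$ fixes the origin, all $m_i\geq0$, and the alcove of $b$ lies in the parallelepiped. This product is reduced in whatever order the translations are written. Indeed, after moving the corresponding gallery by $\bar a^{-1}$, it crosses each family of parallel walls only in the positive direction. Write $m_i=m_i'+Bm_i''$ with $0\leq m_i'<B$, and take $a'=\bar a\prod\tau_i^{m_i'}$ and $a''=(\prod\tau_i^{m_i''})b$.
\end{proof}

Call $\F\subseteq W$ \emph{factor-closed} if it contains all prefixes and suffixes of its elements.

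\begin{proposition}\label{submult}
There is a constant $C$ such that, for every factor-closed $\F$, every $t\geq1$, and every $\s$ with $0<s_i\leq1/t$ for all $i$,
\[ \#\{w\in\F:h(w,\s)\leq1\}\leq2^n\,\#\{w\in\F:h(w,\s)\leq C/t\}\,N_\F(Ct). \]
\end{proposition}

\begin{proof}
For each $w$ on the left choose a product $w=uav$ as in Lemma \ref{cut}. It suffices to treat those $w$ which have a given $J$. Write $a=\prod a_I$ over the components of $J$. The vector $v\rho$ is $J$-antidominant and $u^{-1}\s$ is $J$-dominant. Their levels $k_I$ and $k_I'$ are positive, and the bounds on $v$ and $u$ give $k_I\ll t$ and $k_I'\ll1/t$. In the identity
\[ \ip{w\rho}{\s}=\ip{uv\rho}{\s}+\sum_I\ip{a_Iv\rho-v\rho}{u^{-1}\s}, \]
the left side is bounded and all terms on the right are nonnegative. So \eqref{affine} gives $k_Ik_I'\ell(a_I)^2\ll1$.

Apply Lemma \ref{digits} to $a_I$ with $B_I=\lceil(tk_I')^{-1/2}\rceil$, and let $a'=\prod a_I'$ and $a''=\prod a_I''$. Then $ua'$ is a prefix and $a''v$ a suffix of $w$, so both lie in $\F$. Since $B_I^2\asymp1/(tk_I')$, formula \eqref{affine} yields
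\[ h(ua',\s)\ll\frac1t+\sum_Ik_I'B_I^2\ll\frac1t,\qquad h(a''v,\rho^*)\ll t+\sum_Ik_I\Bigl(1+\frac{\ell(a_I)^2}{B_I^2}\Bigr)\ll t. \]
The pair $(ua',a''v)$ determines the shortest coset representatives $u$ and $v$, then the numbers $B_I$, and then $a$. So $w\mapsto(ua',a''v)$ is injective.
\end{proof}

\begin{corollary}\label{open}
Let $\F$ be factor-closed and $\delta>0$. If $\sum_{w\in\F}\|w\|^{-u}$ converges at $u=\delta$, then it converges at some $u<\delta$.
\end{corollary}

\begin{proof}
Take $t=T_2$ and let $\s$ be a small constant times $\rho^*/(T_1T_2)$. Proposition \ref{submult} gives $N_\F(T_1T_2)\leq2^nN_\F(CT_1)N_\F(CT_2)$ for $T_1,T_2\geq1$, with a new constant $C\geq1$. Thus $f(T)=2^nN_\F(C^2T)$ is submultiplicative. By hypothesis $f(T)=o(T^\delta)$, so $f(T_0)\leq T_0^{\delta'}$ for some $T_0>1$ and $0<\delta'<\delta$. Then $f(T)\ll T^{\delta'}$.
\end{proof}

We can now count orbit points for the diagrams which are not large.

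\begin{proposition}\label{small}
Let $I$ be connected and not large. Let $z$ be $I$-antidominant and $\s$ be $I$-dominant, both with finite stabilizer in $W_I$. Then $\#\{z'\in W_Iz:\ip{z'}{\s}\leq T\}\sim\kappa G_I(T)$ for some $\kappa>0$.
\end{proposition}

\begin{proof}
Finite type is trivial, and affine type follows from \eqref{affine}. In the exceptional case we may take $I=S$. Every proper subset generates a finite group, so $J$ is empty in Lemma \ref{cut}. Taking there a small multiple of $\rho^*/\|w\|$ for $\s$, we can write $w=uv$ with $\|u\|\leq C\|w\|/t$ and $\|v\|\leq Ct$, whenever $1\leq t\leq\|w\|$. Iterating with $t=2C$ gives $\ell(w)\ll1+\log\|w\|$.

The translations $\tau$ form a subgroup $\Z^{n-1}$ of finite index. Decomposing these commuting matrices into generalized eigenspaces gives $\log\|\tau\|=m(\tau)+O(\log(2+\ell(\tau)))$, where $m$ is a maximum of linear forms. By the last paragraph $m(\tau)\gg\ell(\tau)$, so $\{m\leq1\}$ is a bounded polytope. Finally $1+\ip{wz-z}{\s}\asymp\|w\|$, by Lemma \ref{orbit} and Proposition \ref{domain}(b). The result follows by counting lattice points in dilates of the polytope.
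\end{proof}

\section{The Exponent $\delta$}\label{exponent}

In this section $S$ is large, so $n\geq3$, and we write $\delta=\delta_S$. We will encode the orbit by a free monoid of contractions. Corollary \ref{open} will show that the generators of this monoid grow more slowly than $W$.

A root $\beta=w\alpha_i$ has coroot $\beta^\vee=w\alpha_i^\vee$, reflection $\sigma_\beta$, and half-space $H_\beta=\{x\in W:x^{-1}\beta\leq0\}$. We identify elements of $W$ with chambers of the Davis complex, in which $H_\beta$ is bounded by the wall of $\sigma_\beta$. We do not distinguish between positively proportional roots. Write $\beta\preceq\beta'$ if $H_{\beta'}\subseteq H_\beta$. In that case, for $z\in\bar Y$ and $\s\in\bar X$,
\begin{equation}\label{signs}
\sgn\ip{z}{\beta^\vee}\geq\sgn\ip{z}{\beta'^\vee},\qquad\sgn\ip{\beta}{\s}\leq\sgn\ip{\beta'}{\s}.
\end{equation}
This is the definition for points of open chambers. It extends to the other points because, by convexity, a point on a wall is a limit of points of open chambers on either side of that wall.

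\begin{lemma}\label{walls}
There are positive roots $\beta_1,\ldots,\beta_n$, linearly independent and with linearly independent coroots, and roots $\gamma,\gamma'$ such that $\gamma\prec\beta_i\prec\gamma'$ for all $i$.
\end{lemma}

\begin{proof}
Let $w=\sigma_1\cdots\sigma_n$ and $\beta_i=\sigma_1\cdots\sigma_{i-1}\alpha_i$. Independence follows from triangularity. Extend the sequence to all integers by $\beta_{k+n}=w\beta_k$. Speyer proved that the powers of the word $w$ are reduced \cite{Sp}. So the walls of the $\beta_k$ are distinct, and a minimal gallery crosses them in order.

Since $W$ is irreducible, infinite and not Euclidean, $w$ is a rank one isometry of the Davis complex, by Caprace and Fujiwara \cite[Section 4]{CF}. Its axis is therefore contracting \cite[Theorem 5.4]{BF}. In particular, a geodesic segment whose endpoints have distant projections to the axis passes within a bounded distance of both projections. Walls are convex. If the wall of $\beta_k$ had unbounded projection, then infinitely many of the walls of the roots $w^m\beta_k$ would meet a fixed ball, contrary to local finiteness. Hence the walls of $\beta_k$ and $\beta_l$ are disjoint when $l-k$ is large, and then $\beta_k\prec\beta_l$. Take $\gamma=\beta_{-m}$ and $\gamma'=\beta_m$ with $m$ large.
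\end{proof}

Let $K\subseteq\bar Y$ and $K'\subseteq\bar X$ be the closed convex cones generated by $W\rho$ and $W\rho^*$. Neither contains a line. For $(z,\s)$ in $K\times\bar X$ or in $\bar Y\times K'$, \eqref{positive} gives $\ip{\sigma_\beta z}{\s}\geq0$, that is,
\begin{equation}\label{product}
\ip{z}{\s}\geq\ip{z}{\beta^\vee}\ip{\beta}{\s}\quad\text{for every root $\beta$.}
\end{equation}

\begin{lemma}\label{proximal}
There are $g\in W$, a positive root $\beta\prec g\beta$, a number $\lambda>1$, and vectors $\xi\in K$ and $\phi\in K'$ with the following properties.
\begin{enumerate}
\item[(a)] The element $g$ is diagonalizable with eigenvalues $\lambda,\lambda^{-1},1,\ldots,1$. We have $\phi(\xi)=1$ and $\lambda^{-m}g^mz\to\phi(z)\xi$ for all $z\in V$.
\item[(b)] If $z\in\bar Y$ and $\ip{z}{\beta^\vee}\geq0$, then $\phi(z)\gg\sum|\ip{z}{\alpha_i^\vee}|$. If $\s\in\bar X$ and $\ip{\beta}{\s}\geq0$, then $\ip{\xi}{\s}\gg\sum|s_i|$.
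\item[(c)] We have $\ip{\xi}{\beta^\vee}>0$ and $0<\phi(\sigma_\beta\xi)<1$.
\item[(d)] If $m\geq2$, a point of $\bar X$ or $\bar Y$ on the walls of both $\beta$ and $g^m\beta$ is fixed by $W$.
\item[(e)] If $b\in W$ and $b\beta\succeq\beta$, then $\phi(b\xi)\gg\|b\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the roots of Lemma \ref{walls} and put $g=\sigma_{\gamma'}\sigma_\gamma$. Applying $\sigma_{\gamma'}$ to $-\gamma'\prec-\gamma$ gives $\gamma'\prec g\gamma$. So $g$ has infinite order, and $\gamma\prec\beta_i\prec g\gamma\prec g\beta_j$ for all $i,j$. If $z\in K$ is an eigenvector of $g$, then by \eqref{signs} the numbers $\ip{z}{\gamma^\vee}$ and $\ip{z}{\beta_i^\vee}$ all have the same sign. This sign is not zero, because $\ip{z}{\rho^*}>0$. A vector fixed by $g$ lies on the wall of $\gamma$, so $g$ fixes no nonzero vector of $K$.

The image of $g-1$ lies in the plane $\Pi$ spanned by $\gamma$ and $\gamma'$, on which $g$ has eigenvalues $\lambda^{\pm1}$. The sequence $g^m\rho$ is unbounded and stays in $K$, so $\lambda$ is real and positive. If $\lambda=1$, its limiting direction would be a fixed vector in $K$. So we may take $\lambda>1$, which gives (a) for some $\xi$ and $\phi$. Since $\|g^mw\rho\|\asymp\lambda^m$ for each fixed $w$, we can choose the signs so that $\xi\in K$ and $\phi>0$ on $W\rho$. Dually, $\phi\in K'$. If $w\in H_\gamma$, then $g^mw\in H_\gamma$ for all $m\geq0$, so $\ip{\xi}{\gamma^\vee}\geq0$. By the first paragraph all $\ip{\xi}{\beta_i^\vee}>0$. Dually, all $\phi(\beta_i)>0$.

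Let $\beta$ be one of the $\beta_i$ outside $\Pi$. For $z$ as in (b), all $\ip{z}{g^{-1}\beta_i^\vee}\geq0$ by \eqref{signs}, and \eqref{product} gives $\phi(z)\geq\lambda^{-1}\phi(\beta_i)\ip{z}{g^{-1}\beta_i^\vee}$. These $n$ coroots are independent, so the first half of (b) follows. The second is dual.

Next, $0\leq\phi(\sigma_\beta\xi)=1-\ip{\xi}{\beta^\vee}\phi(\beta)<1$. If this number were zero, then $g^m\sigma_\beta\xi$ would converge to a fixed vector in $K$, hence to zero. That would put $\sigma_\beta\xi$, and so $\beta$, in $\Pi$. This proves (c). A point as in (d) lies on the walls of all the $g\beta_i$ by \eqref{signs}, so it is fixed. Finally, in (e), the vectors $b\xi$ and $b^{-1}\rho^*$ satisfy the hypotheses of (b). Using the dual of Lemma \ref{orbit}, we get $\phi(b\xi)\gg\ip{b\xi}{\rho^*}=\ip{\xi}{b^{-1}\rho^*}\gg\|b\|$.
\end{proof}

We next construct a tree. By Selberg's lemma, $W$ has a torsion-free normal subgroup $\Gamma_0$ of finite index. Distinct walls of roots in $\Gamma_0\beta$ are disjoint, because the product of their reflections lies in $\Gamma_0$ and so has infinite order. These walls are therefore dual to a tree $\mathcal T$. Each chamber determines a vertex, and minimal galleries determine geodesics. By passing to the normal core of the subgroup preserving the two-coloring of $\mathcal T$, and forming the tree again, we may assume that $\Gamma_0$ reverses no edge. Put $\sigma=\sigma_\beta$ and $\Gamma=\Gamma_0\cup\Gamma_0\sigma$. This group acts on $\mathcal T$. The oriented edges are the roots in $\Gamma\beta$, their stabilizers lie in $\Gamma_0$, and $\preceq$ is their order along oriented geodesics. Replace $g$ by a power lying in $\Gamma_0$.

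Fix a dominant $\s\in X^\circ$ and a large integer $\nu$. Let $\pi$ be the geodesic with first edge $\beta$ and last edge $g^\nu\beta$, and let $|\pi|$ be its length. A \emph{marker} is a path $x\pi$ with $x\in\Gamma$. Write $x\pi\leq x'\pi$ if both are subpaths of one oriented geodesic and $x\beta\preceq x'\beta$. This relation is transitive, since in a tree a path without backtracking is a geodesic. Thus
\[ \Gamma^+=\{b\in\Gamma:\pi\leq b\pi\} \]
is a monoid containing $g$. Say that $\s'\in X$ is \emph{before} $x\pi$ if $\ip{x\beta}{\s'}>0$, and that $z\in Y$ is \emph{after} $x\pi$ if $\ip{z}{xg^\nu\beta^\vee}>0$. By \eqref{signs}, the first property passes to later markers and the second to earlier ones. A marker with both properties is \emph{between} $\s'$ and $z$. Such markers lie on the geodesic from a chamber containing $\s'$ to a chamber containing $z$, so they form a finite chain.

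Let $D$ be the closure of $\{z/\phi(z):z\in W\cc\text{ is after }\pi\}$. It is nonempty, since no wall contains $W\cc$. For such $z$, Lemmas \ref{proximal}(b) and \ref{orbit} give $\phi(g^{-\nu}z)\gg\|g^{-\nu}z\|$. So $D$ lies in a ball $U$ of radius $O(\lambda^{-\nu})$ about $\xi$ in the hyperplane $\phi=1$. The monoid $\Gamma^+$ acts on $D$ by $b\cdot z=bz/\phi(bz)$, and $\xi\in D$. When $\nu$ is large, Lemma \ref{proximal}(b),(e) and the dual of Lemma \ref{orbit} show that for $z\in U$,
\begin{equation}\label{distortion}
\phi(bz)\asymp\|b\|\quad\text{if }b\beta\succeq\beta,\qquad\ip{xz}{\s}\asymp\|x\|\quad\text{if $\s$ is before $x\pi$.}
\end{equation}
The constants do not depend on $\nu$. Hence the functions $b\cdot z$, $\log\phi(bz)$ and $\log\ip{xz}{\s}$ are uniformly Lipschitz on $U$. If $b\beta\succeq g^\nu\beta$, then by writing $b=g^\nu b'$ we see that $z\mapsto b\cdot z$ has Lipschitz constant $O(\lambda^{-\nu})$. Fix $\nu\geq2$ so large that this is at most $\frac12$.

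From \eqref{distortion} we obtain
\begin{equation}\label{quasi}
\|bb'\|\asymp\|b\|\,\|b'\|\qquad(b,b'\in\Gamma^+).
\end{equation}
Taking $b'=b^{-1}$ shows that the stabilizer of $\pi$ is bounded. It is therefore finite, and it is trivial because it lies in $\Gamma_0$. So $\Gamma^+$ is freely generated by the set $\B$ of those $b\neq1$ in $\Gamma^+$ with no marker strictly between $\pi$ and $b\pi$. Each $b\in\B^{|\pi|}$ satisfies $b\beta\succeq g^\nu\beta$. Consequently the elements of $\B^k$ act on $D$ with Lipschitz constants $O(\theta^k)$, for some $\theta<1$.

\begin{lemma}\label{extension}
Let $x\in\Gamma$.
\begin{enumerate}
\item[(a)] There are $i,j\in\{0,1\}$ such that $g^\nu\sigma^ix\sigma^j\in\Gamma^+$.
\item[(b)] If $\phi(x\xi)>0$, then $g^mxg^m\in\Gamma^+$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orienting the edges $\beta$ and $x\beta$ along a geodesic gives $\sigma^i\beta\preceq x\sigma^j\beta$ for some $i,j$. This proves (a). For (b) it suffices that the sequences of edges $g^{-m}\beta$ and $xg^m\beta$ tend to different ends of $\mathcal T$. If not, then for each large $m$ there is a $k$ with $xg^k\beta\succeq-g^{-m}\beta$. Since $\ip{x\xi}{xg^k\beta^\vee}>0$, \eqref{signs} gives $\ip{g^mx\xi}{\beta^\vee}<0$. But this number is asymptotic to $\lambda^m\phi(x\xi)\ip{\xi}{\beta^\vee}$, which is positive.
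\end{proof}

By (a), the series $\sum_{\Gamma^+}\|b\|^{-u}$ has abscissa $\delta$. Since $\Gamma^+$ is free and the norm is submultiplicative, $\sum_\B\|b\|^{-u}<1$ for $u>\delta$. Hence
\begin{equation}\label{generators}
\sum_{b\in\B}\|b\|^{-\delta}\leq1.
\end{equation}
By (b), $\Gamma^+$ contains the noncommuting elements $g$ and $g^m\sigma g^m$. So $\B$ has at least two elements, and \eqref{generators} shows that $\delta>0$.

For chambers $w,w'$, let $m(w,w')$ be the number of markers on the oriented geodesic of $\mathcal T$ from $w$ to $w'$. This function is $\Gamma$-invariant, and moving an endpoint across one edge changes it by at most one. Let $\F_k$ be the set of $w\in W$ such that $m(x,xw)\leq k$ for some $x\in W$.

\begin{lemma}\label{gap}
For each $k$, the series $\sum_{w\in\F_k}\|w\|^{-u}$ converges at some $u<\delta$.
\end{lemma}

\begin{proof}
Let $w\in\F_k$. We can take $x$ in a fixed finite set, and choose $x'$ in a fixed finite set with $xwx'\in\Gamma$. Lemma \ref{extension}(a) gives $b=g^\nu\sigma^ixwx'\sigma^j\in\Gamma^+$, and $m(1,b)\leq k+O(1)$. If $b\in\B^l$, then $m(1,b)\geq l-O(1)$, so $l$ is bounded. The map $w\mapsto b$ has bounded fibers, and $\|b\|\asymp\|w\|$. By \eqref{quasi} and \eqref{generators}, the series converges at $u=\delta$. The set $\F_k$ is factor-closed, so Corollary \ref{open} applies.
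\end{proof}

\begin{theorem}\label{count}
Let $S$ be large and $\s\in X^\circ$. The series $L(u)=\sum\ip{z}{\s}^{-u}$, taken over $z\in W\cc$ with $\ip{z}{\s}>0$, continues meromorphically to a neighborhood of $\Re(u)\geq\delta$. Its only pole in that closed half-plane is a simple pole at $\delta$. For some $\kappa>0$,
\[ \#\{z\in W\cc:\ip{z}{\s}\leq T\}\sim\kappa T^\delta\qquad(T\to\infty). \]
\end{theorem}

\begin{proof}
We may assume that $\s$ is dominant. Let $\mathcal X$ be the set of $x\in\Gamma$ such that $\s$ is before $x\pi$ but before no earlier marker. Let $\mathcal Y$ be the set of $y\in W\cc$ which are after $\pi$ but after no later marker. Let $\mathcal E$ be the set of $z\in W\cc$ with no marker between $\s$ and $z$. Reading off the chain of markers between $\s$ and $z$ shows that $(x,b,y)\mapsto xby$ is a bijection
\begin{equation}\label{bijection}
\mathcal X\times\Gamma^+\times\mathcal Y\longrightarrow W\cc\setminus\mathcal E.
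\end{equation}

By Lemma \ref{proximal}(d) and \eqref{signs}, $\s$ is before all but the first $|\pi|$ markers on any geodesic starting at the chamber $1$. Likewise $w\cc$ is after all but the last $|\pi|$ markers on any geodesic ending at $w$. So there is a $k$ such that $\mathcal X,\B\subseteq\F_k$ and $\mathcal Y,\mathcal E\subseteq\F_k\cc$. By Lemmas \ref{gap} and \ref{orbit}, the sums of $\|\cdot\|^{-\delta'}$ over all four sets converge for some $0<\delta'<\delta$. For $\Re(u)>\delta'$ and $z\in D$ define
\[ F_u(z)=\sum_{x\in\mathcal X}\ip{xz}{\s}^{-u},\qquad\LL_uf(z)=\sum_{b\in\B}\phi(bz)^{-u}f(b\cdot z). \]
By \eqref{distortion}, these are holomorphic families of Lipschitz functions on $D$ and of bounded operators on such functions. For $\Re(u)>\delta$, the bijection \eqref{bijection} gives
\begin{equation}\label{renewal}
L(u)=E(u)+\sum_{y\in\mathcal Y}\phi(y)^{-u}\sum_{k\geq0}(\LL_u^kF_u)\bigl(y/\phi(y)\bigr).
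\end{equation}
Here $\phi(y)\asymp\|y\|$, and the contribution $E(u)$ of $\mathcal E$ is holomorphic for $\Re(u)>\delta'$ by Proposition \ref{domain}(b).

For real $u>\delta'$, \eqref{quasi} shows that $\sum_{\B^k}\|b\|^{-u}\asymp r(u)^k$, locally uniformly in $u$, where $\log r$ is a finite convex function. We have $r(u)<1$ for $u>\delta$ and $r(u)\geq1$ for $u<\delta$. So $r(\delta)=1$, and by convexity $1-r(u)\asymp u-\delta$ as $u\to\delta^+$. By \eqref{distortion} and \eqref{renewal},
\begin{equation}\label{pole}
L(u)\asymp(u-\delta)^{-1}\qquad(u\to\delta^+).
\end{equation}
The Lipschitz estimates give
\[ \|\LL_u^kf\|_{\mathrm{Lip}}\leq C_u\,r(\Re u)^k\bigl(\theta^k\|f\|_{\mathrm{Lip}}+\|f\|_\infty\bigr). \]
The unit ball of the Lipschitz norm is compact in the supremum norm. So by Hennion's theorem \cite{H}, the essential spectral radius of $\LL_u$ is at most $\theta$ when $\Re(u)=\delta$. Thus $1-\LL_u$ is Fredholm of index zero near this line, and it is invertible to the right of it. By the analytic Fredholm theorem, $L$ is meromorphic near the line, and has a pole on it only where $\LL_u$ has eigenvalue $1$. By \eqref{pole}, there is a simple pole with positive residue at $\delta$.

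It remains to exclude other poles on the line. The averages of the functions $\LL_\delta^k1$ are $\asymp1$ and uniformly Lipschitz. A limit point is a function $f_0>0$ with $\LL_\delta f_0=f_0$. Suppose $\LL_{\delta+i\eta}f=f\neq0$ with $\eta$ real. Put $\psi=f/f_0$, and let $|\psi|$ be greatest at $z_0$. For each $k$, the value $\psi(z_0)$ is an average, with positive weights, of the numbers $\phi(bz_0)^{-i\eta}\psi(b\cdot z_0)$ for $b\in\B^k$. Therefore
\[ \phi(bz_0)^{-i\eta}\psi(b\cdot z_0)=\psi(z_0)\qquad(b\in\Gamma^+). \]
Taking $b=g^m$ and $m\to\infty$ gives $\lambda^{i\eta}=1$ and $\psi(\xi)=\psi(z_0)$. Taking $b=g^mxg^m$ then gives $\phi(x\xi)^{i\eta}=1$ for every $x\in\Gamma$ with $\phi(x\xi)>0$.

Now consider $t_k=\lambda^{-k}\phi(\sigma g^k\sigma\xi)$. This is a polynomial in $\lambda^{-k}$. It is not constant, because $t_0=1$ while $t_k\to\phi(\sigma\xi)^2\in(0,1)$. So $t_k$ takes infinitely many values which converge to a positive number, and $t_k^{i\eta}=1$ for large $k$. This forces $\eta=0$. The counting formula now follows from the Wiener--Ikehara theorem.
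\end{proof}

\section{The Growth of $Z(\mathbf{s})$}\label{size}

We return to an arbitrary connected indefinite $S$. Applied to $\rho$ and $\rho^*$, Proposition \ref{small} and Theorem \ref{count} show that
\begin{equation}\label{balls}
N_{W_I}(T)\asymp G_I(T)\qquad(T\geq1)
\end{equation}
for every connected $I$. For lower bounds we need the following refinement.

\begin{lemma}\label{cosets}
Let $I$ be connected, let $k\in I$, and let $z$ be $I$-antidominant and not fixed by $W_I$. There is a set $\mathcal N\subseteq W_I$ with $N_{\mathcal N}(CT)\gg G_I(T)$ for $T\geq1$, such that $(a,v)\mapsto avz$ has bounded fibers on $W_{I\setminus\{k\}}\times\mathcal N$.
\end{lemma}

\begin{proof}
If $I$ is not large, then $W_{I\setminus\{k\}}$ and the stabilizer of $z$ in $W_I$ are finite, and we take $\mathcal N=W_I$. Otherwise we may assume $I=S$ and $z=\cc$, and use the notation of Section \ref{exponent}. Let $\omega$ be dominant with stabilizer $W_{S\setminus\{k\}}$. No wall contains the orbit of $\omega$ or of $\cc$. So there are $x,y\in W$ such that $\omega'=x^{-1}\omega$ is before $\pi$ and $z'=y\cc$ is after $\pi$. Take $\mathcal N=x\Gamma^+y$. It has the required size by Lemma \ref{extension}(a) and \eqref{balls}.

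Let $a\in\Gamma$ fix $\omega'$, and let $b\in\Gamma^+$. In the chain of markers between $\omega'$ and $abz'$, the number preceding $a\pi$ and the number following $ab\pi$ do not depend on $a$ or $b$. So $abz'$ determines $a\pi$ and $ab\pi$, and hence $a$ and $b$. Since $\Gamma$ has finite index in $W$, the fibers are bounded.
\end{proof}

We can now prove the main result. The sets $I_k$ and the indices $\hat k$ are as in Section \ref{intro}.

\begin{theorem}\label{growth}
Let $\s\in X^\circ$ be dominant and lie in a fixed bounded set, with $s_1\geq\cdots\geq s_n$ and $s_0=1+s_1$. Then
\[ Z(\s)\asymp\prod_{k=1}^nG_{I_k}(s_{\hat k}/s_k), \]
with constants depending only on the root system, on $\cc$, and on the bounded set. On any bounded subset of $X^\circ$ the same estimate holds, with the product evaluated at the dominant point of $W\s$.
\end{theorem}

\begin{proof}
The last sentence follows from the rest by Proposition \ref{domain}(a). We may assume that all $s_i>0$, because the general case follows by adding $\epsilon$ to each coordinate and applying monotone convergence to $e^{\ip{\cc}{\s}}Z(\s)$. For the moment allow $s_0$ to be any number at least $s_1$. The components of $I_k\setminus\{k\}$ are exactly the sets $I_l$ with $\hat l=k$. So the products $P_k=\prod_{l\in I_k}G_{I_l}(s_{\hat l}/s_l)$ satisfy
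\[ P_k=G_{I_k}(t_k)\prod_{\hat l=k}P_l,\qquad t_k=s_{\hat k}/s_k\geq1. \]
Note that $h(\cdot,\s)$ is additive over the direct factors $W_{I_l}$ of $W_{I_k\setminus\{k\}}$.

We first prove, by descending induction on $k$, that for each fixed $R\geq1$,
\begin{equation}\label{upper}
\#\{w\in W_{I_k}:h(w,\s)\leq Rs_{\hat k}\}\ll P_k.
\end{equation}
Apply Proposition \ref{submult} to $\F=W_{I_k}$, to $t=t_k$, and to a vector with coordinates $\min(s_i,s_k)/(Rs_{\hat k})$. By \eqref{balls}, the left side of \eqref{upper} is
\[ \ll G_{I_k}(t_k)\,\#\{w\in W_{I_k}:h(w,\s)\leq CRs_k\}. \]
Write an element of this last set as $w=av$, with $a\in W_{I_k\setminus\{k\}}$ and $v$ shortest in its coset. The coefficient of $\alpha_k$ in $v\rho-\rho$ equals that in $w\rho-\rho$, so it is at most $CR$. By Lemma \ref{coordinates}, $v$ lies in a finite set depending only on $R$. Also $h(a,\s)\leq h(w,\s)\leq CRs_k$. By induction there are $\ll\prod_{\hat l=k}P_l$ choices of $a$. This proves \eqref{upper}.

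Next put $z=\cc$ if $k=1$, and $z=\rho$ otherwise. We prove in the same way that, for some constant $R$,
\begin{equation}\label{lower}
\#\{z'\in W_{I_k}z:\ip{z'-z}{\s}\leq Rs_{\hat k}\}\gg P_k.
\end{equation}
By induction there are $\gg\prod_{\hat l=k}P_l$ elements $a\in W_{I_k\setminus\{k\}}$ with $h(a,\s)\ll s_k$. Lemma \ref{cosets} supplies $\gg G_{I_k}(t_k)$ elements $v\in\mathcal N$ with $\|v\|\ll t_k$. Together they give $\gg P_k$ distinct points $avz$. By \eqref{norm},
\[ \ip{avz-z}{\s}=\ip{avz-vz}{\s}+\ip{vz-z}{\s}\ll\|v\|\bigl(h(a,\s)+s_k\bigr)\ll s_{\hat k}. \]
This proves \eqref{lower}.

Now let $s_0=1+s_1$, so that $s_0\asymp1$ and $e^{\ip{\cc}{\s}}\asymp1$. Then \eqref{lower} gives $Z(\s)\gg P_1$. For an integer $j\geq1$, use Lemma \ref{orbit} and \eqref{upper} with $js_0$ in place of $s_0$. Since $G_S$ is submultiplicative, there are $\ll G_S(j)P_1$ points $z\in W\cc$ with $\ip{z-\cc}{\s}\leq j$. Hence $Z(\s)\ll P_1\sum_jG_S(j)e^{-j}\ll P_1$.
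\end{proof}

Along a ray into a face of $X$, the estimate can be sharpened to an asymptotic formula.

\begin{theorem}\label{faces}
Let $\pp$ be dominant, let $J=\{i:\ip{\alpha_i}{\pp}=0\}$, and let $\s\in X^\circ$. For some $\kappa>0$,
\[ Z(\pp+t\s)\sim\kappa\prod_IG_I(1/t)\qquad(t\to0^+), \]
where $I$ runs over the components of $J$. In particular, $Z(t\s)\sim\kappa t^{-\delta_S}$ when $S$ is large.
\end{theorem}

\begin{proof}
Denote the product by $P(t)$. The group $W_J$ fixes $\pp$. After applying an element of $W_J$ which minimizes $\ip{\rho}{w\s}$, we may assume that $\s$ is $J$-dominant. For small $t$, the vector $\pp+t\s$ is then dominant, with coordinates $ts_i$ on $J$ and $\asymp1$ elsewhere. Theorem \ref{growth} gives
\begin{equation}\label{order}
Z(\pp+t\s)\asymp P(t)\asymp Z(\tfrac12\pp+t\s).
\end{equation}
So the terms with $\ip{z}{\pp}>R$ contribute $O(e^{-R/2}P(t))$, uniformly in $R$.

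By Lemma \ref{coordinates}, the remaining points of $W\cc$ form finitely many $W_J$-orbits. The orbit with $J$-antidominant point $z$ contributes
\[ e^{-\ip{z}{\pp+t\s}}\prod_I\ \sum_{z'\in W_Iz}e^{-t\ip{z'-z}{\s}}. \]
The sum for $I$ equals $1$ if $W_I$ fixes $z$. Otherwise it is asymptotic to a constant times $G_I(1/t)$, by Proposition \ref{small} or Theorem \ref{count} and partial summation. So the contribution of each orbit, divided by $P(t)$, has a limit. Letting $R\to\infty$ shows that $Z(\pp+t\s)/P(t)$ has a limit, which is positive by \eqref{order}.
\end{proof}

For an Apollonian packing, $Z$ therefore grows like a constant times $t^{-1/2}$ at the open edges of the projectivized fundamental chamber, like a constant times $t^{-1}$ at its vertices, and like a constant times $t^{-\delta}$ at the origin.

\section{The Natural Boundary of $Z(\mathbf{s})$}\label{natural}

So far we have approached the boundary through real points. For integral orbits, including those of integral Apollonian packings, all complex boundary points are singular too. The proof adapts the method of right limits of Breuer and Simon \cite{BS} to several variables.

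\begin{theorem}\label{boundary}
Suppose that all $a_{ij}$ and all $\ip{\cc}{\alpha_i^\vee}$ are integers. Then $Z$ is unbounded near every boundary point of $X^\circ+iV^*$. It has no meromorphic continuation across any such point.
\end{theorem}

\begin{proof}
Suppose that $Z$ is bounded near $x+iy_0$, where $x\in\partial X$. For $q$ in the root lattice, put $A_q=e^{-\ip{q}{x}}$ if $\cc+q\in W\cc$, and $A_q=0$ otherwise. By Proposition \ref{domain}, these numbers are bounded and do not tend to zero. Part (a) of that proposition also allows us to let $\Re(\s)$ tend to $x$ in the sense of distributions. Thus the distribution $\sum A_qe^{-i\ip{q}{y}}$ is a bounded function on a ball about $y_0$.

Choose $q_k\to\infty$ so that $B_q=\lim A_{q+q_k}$ exists for every $q$ and $B_0\neq0$. By the Riemann--Lebesgue lemma, $\sum B_qe^{-i\ip{q}{y}}$ vanishes on the ball. Convolving with a smooth bump function gives an absolutely convergent series $f(y)=\sum f_qe^{-i\ip{q}{y}}$ which vanishes on a smaller ball and has $f_0\neq0$. Each $w\cc$ is the unique point of $W\cc$ which minimizes $\ip{\cdot}{w\rho^*}$. So every finite set of nonzero $q$ with $f_q\neq0$ lies in an open half-space bounded by a hyperplane through the origin.

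If the support of $(f_q)$ spans a nonzero subspace, then by compactness some $\eta\in V^*$ is nonnegative on the support without vanishing on all of it. For $y$ in the smaller ball, $\zeta\mapsto f(y+\zeta\eta)$ is holomorphic in the lower half-plane and continuous up to the real line. It vanishes on an interval, and hence everywhere. Letting $\zeta\to-i\infty$ shows that the subseries over $\ip{q}{\eta}=0$ also vanishes on the ball. Its support spans a smaller subspace. Repeating the argument gives $f_0=0$, a contradiction.

Finally, the poles of a meromorphic continuation would have real codimension two, so they could not cover an open piece of the boundary.
\end{proof}

We have not proved Theorem \ref{boundary} without integrality, and Theorem \ref{count} has no error term. It would also be interesting to have a geometric description of the exponents in \eqref{main}. For hyperbolic reflection groups they are dimensions of limit sets. What do they measure for a general root system?

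\begin{thebibliography}{99}

\bibitem{A} N. Ahmed, W. Ball, E. Buckminster, E. Rivkin, D. Torrance, J. Viscusi, R. Wang, I. Whitehead and S. Yang, \emph{Domains of convergence for polyhedral packings}, arXiv:2109.01289.

\bibitem{BF} M. Bestvina and K. Fujiwara, \emph{A characterization of higher rank symmetric spaces via bounded cohomology}, Geom. Funct. Anal. \textbf{19} (2009), 11--40.

\bibitem{BZ} P.-L. Blayac and F. Zhu, \emph{Ergodicity and equidistribution in Hilbert geometry}, arXiv:2106.08079.

\bibitem{BS} J. Breuer and B. Simon, \emph{Natural boundaries and spectral theory}, Adv. Math. \textbf{226} (2011), 4902--4920.

\bibitem{CF} P.-E. Caprace and K. Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. \textbf{19} (2010), 1296--1319.

\bibitem{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. \textbf{118} (2000), 109--124.

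\bibitem{DGKLM} J. Danciger, F. Gu\'eritaud, F. Kassel, G.-S. Lee and L. Marquis, \emph{Convex cocompactness for Coxeter groups}, arXiv:2102.02757.

\bibitem{DJ} A. Dranishnikov and T. Januszkiewicz, \emph{Every Coxeter group acts amenably on a compact space}, Topology Proc. \textbf{24} (1999), 135--141.

\bibitem{E} S. C. Edwards, \emph{Counting circles in Kleinian circle packings}, arXiv:2611.16328.

\bibitem{H} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

\bibitem{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem{KL} A. Kontorovich and C. Lutsko, \emph{Effective counting in sphere packings}, arXiv:2205.13004.

\bibitem{KO} A. Kontorovich and H. Oh, \emph{Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{24} (2011), 603--648.

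\bibitem{La} S. P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. \textbf{163} (1989), 1--55.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. \textbf{46} (1982), 280--350.

\bibitem{Lo} E. Looijenga, \emph{Invariant theory for generalized root systems}, Invent. Math. \textbf{61} (1980), 1--32.

\bibitem{OS} H. Oh and N. Shah, \emph{Equidistribution and counting for orbits of geometrically finite hyperbolic groups}, J. Amer. Math. Soc. \textbf{26} (2013), 511--562.

\bibitem{Sa} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. \textbf{89} (2014), 443--488.

\bibitem{Sp} D. E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

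\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem{V} E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. \textbf{5} (1971), 1083--1119.

\bibitem{W} I. Whitehead, \emph{Apollonian packings and Kac-Moody root systems}, arXiv:2102.02172.

\bibitem{Y} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019), no.~23, 7259--7323.

\end{thebibliography}

\end{document}
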